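\documentclass[oneside,reqno,a4paper,12pt]{amsart}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tb}{\bar\theta}
\newcommand{\mt}{\tilde m}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title[]{The CKM Phase from Non-degenerate $A$-terms without a Strong CP Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the minimal supersymmetric standard model with real Yukawa couplings, in which CP is broken only by two off-diagonal trilinear couplings of the down squarks. The gluino threshold turns their relative phase into the observed CKM phase. We show that, to all orders in perturbation theory, the strong CP phase and the short-distance electric dipole moments are proportional to a single invariant, which equals $3\times10^{-14}$ at $\tan\beta=5$. The strong CP phase first appears at three loops, and we compute its leading logarithm. Non-degenerate $A$-terms can thus be the source of all observed quark CP violation, with no cancellation among dipole moments and no axion.
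\end{abstract}

\maketitle

\section{Introduction}

The soft supersymmetry (SUSY) breaking terms contain many phases, and one may ask whether they are the origin of the CP violation seen in nature. Abel and Fr\`ere \cite{AF} pointed out that non-degenerate trilinear terms can account for the kaon parameter $\varepsilon$ when the Yukawa couplings are real. Khalil, Kobayashi and Masiero \cite{KKM} studied this idea in a string-inspired model and obtained $\varepsilon\sim10^{-3}$. They also found an electric dipole moment (EDM) of the neutron near $10^{-25}\,e$\,cm, which they proposed to reduce by cancellations or tuning.

Such a model now faces three obstacles. The experimental limit is $|d_n|<1.8\times10^{-26}\,e$\,cm \cite{nEDM}. Tree-level $B$ decays show that the Cabibbo-Kobayashi-Maskawa (CKM) matrix $V$ is itself complex \cite{BBNR}. Finally, soft phases generically induce the strong CP phase $\tb$ at one loop, far above the limit $10^{-10}$, however heavy the superpartners are.

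Each obstacle has been addressed. First, EDMs can be reduced by making the phases flavor dependent \cite{KKV,ABKL}. Hermitian textures give $d_n\sim10^{-28}$--$10^{-27}\,e$\,cm, but they use complex Yukawa couplings and leave a one-loop $\tb$ \cite{ABKL}. Parity can control $\tb$ as well, at the price of a larger gauge group \cite{BDM}.

Second, trilinear terms generate quark masses and mixings through loops which do not decouple \cite{BFPT}. D\'{\i}az-Cruz and Ferrandis \cite{DF}, and Crivellin, Hofer, Nierste and Scherer \cite{CHNS}, obtained the CKM matrix in this way. In their models the light masses are also radiative, which softens the EDM problem. The loop that we use to generate $V_{ub}$ and $V_{cb}$ is the one studied in Ref.~\cite{CHNS}.

Third, $\tb$ can vanish at tree level if CP is broken spontaneously or softly \cite{NB,Glashow,FPST}. In SUSY versions the CKM phase is placed in the supersymmetric couplings, and flavor-violating soft terms are a danger \cite{DLK}. They are controlled by alignment \cite{Barr}, by gauge mediation \cite{HS} or, most recently, by a strongly split spectrum \cite{HLNO}. For generic trilinear terms, some deviations from universality must be below $10^{-13}$ of the squark mass \cite{HS}.

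Here we remove the three obstacles together, with the fields and gauge group of the minimal supersymmetric standard model (MSSM). The Yukawa couplings are real, and the only complex parameter is one column of the down-type trilinear matrix, whose size is about a third of the squark mass. Our results are as follows.
\begin{enumerate}
\item The observed quark masses and CKM matrix are reproduced, with parameters given in closed form.
\item To all orders, $\tb=c\,\cJ$. The invariant $\cJ$ contains the squares of the charm and strange Yukawa couplings, and $c$ contains no inverse Yukawa coupling. The short-distance EDMs are proportional to the same invariant.
\item The coefficient $c$ vanishes through two loops. Its leading logarithm at three loops gives $|\tb|\lesssim10^{-15}$ at $\tan\beta=5$.
\end{enumerate}
The second and third statements are the main new results. To our knowledge, $\tb$ has not previously been shown to be protected in a version of the MSSM whose CKM phase comes entirely from soft terms. The method of flavor invariants is standard \cite{EG,RS,HS}, and the $U(2)^3$ symmetry is that of Ref.~\cite{U2}. Our effective mass matrix is block triangular, a device used with three Higgs doublets by Glashow \cite{Glashow}.

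Section 2 derives the form of the soft terms. Section 3 obtains the CKM matrix and checks the other constraints. Section 4 treats $\tb$ and the EDMs, and section 5 contains the conclusions.

\section{Soft SUSY breaking terms}

For the neutral Higgs components our conventions are
\begin{align}
W&=H_2\,Q^TY_uU+H_1\,Q^TY_dD-\mu H_1H_2,\\
V_{\rm soft}&=\big(H_2\,\tilde Q^TT_u\tilde U+H_1\,\tilde Q^TT_d\tilde D-bH_1H_2+{\rm H.c.}\big)\nonumber\\
&\quad+\tilde Q^Tm_Q^2\tilde Q^*+\tilde U^\dagger m_U^2\tilde U+\tilde D^\dagger m_D^2\tilde D+\dots
\end{align}
The supersymmetric couplings conserve CP, so $Y_{u,d}$ and $\mu$ are real and $\theta_{\rm QCD}=0$. We also take $b$ and the gaugino masses $M_a$ real, with signs such that $\tb=0$ at tree level.

At first order in $T_f$ ($f=u,d$), flavor symmetry allows contributions to $\tb$ of the form
\begin{equation}
\im\tr\big[w\,T_fY_f^{-1}\big],\label{linear}
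\end{equation}
where $w$ is any product of $Y_uY_u^T$ and $Y_dY_d^T$. The gluino loop gives the term $w=1$. In the model of Ref.~\cite{KKM}, $T_{ij}=A_{ij}Y_{ij}$, where $A_{ij}$ is the sum of a row term and a column term. Then $\tr(TY^{-1})=\sum_iA_{ii}$, which has a phase of order one.

We therefore ask when all the traces (\ref{linear}) vanish. \emph{Let $Y_{u,d}$ be real and invertible, and suppose that $Y_uY_u^T$ and $Y_dY_d^T$ do not commute. If all the traces (\ref{linear}) vanish and some $T_f$ is not real, then in a suitable real basis both Yukawa matrices are block diagonal, with blocks of size two and one, and $\im T_f$ vanishes in the diagonal blocks.}

To see this, put $N_f=(\im T_f)Y_f^{-1}$, so that $\tr(wN_f)=0$ for all $w$. If the two symmetric matrices had no common eigenvector, they would act irreducibly on $\mathbb C^3$. By Burnside's theorem the products $w$ would span all matrices, forcing $N_f=0$. Hence there is a common eigenvector, which can be chosen real and taken as the third axis. Rotating $U$ and $D$ so that $Y_f=(Y_fY_f^T)^{1/2}$ makes both Yukawa matrices block diagonal. The square of $[Y_uY_u^T,Y_dY_d^T]$ is then a non-zero multiple of the projector on the $2\times2$ block, and on this block the action is irreducible. So the $w$ span all block diagonal matrices, and the diagonal blocks of $N_f$ vanish.

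One family must thus be unmixed in the superpotential, and CP violation must connect it to the other two. We choose the third family, because $V_{cb}$ is small enough to be a loop effect. At an input scale $\Lambda$ we take
\begin{equation}
Y_u=\begin{pmatrix}\hat y_u&0\\0&y_t\end{pmatrix},\qquad
Y_d=\begin{pmatrix}\hat y_d&0\\0&y_b\end{pmatrix},\label{Y}
\end{equation}
\begin{equation}
T_u=\begin{pmatrix}a_u\hat y_u&0\\0&c_uy_t\end{pmatrix},\qquad
T_d=\begin{pmatrix}a_d\hat y_d&\mt\,\xi\\0&c_dy_b\end{pmatrix}.\label{T}
\end{equation}
Here $\hat y_{u,d}$ are real $2\times2$ matrices, $\mt$ is a typical squark mass, and $\xi$ is a complex two-component vector. Each of $m^2_{Q,U,D}$ is diagonal, with equal first and second entries. All parameters other than $\xi$ are real, including those of the leptons. The dimension-four terms conserve third-family quark number, which protects the zeros in (\ref{Y}). This symmetry also removes the overall phase of $\xi$, leaving the single phase $\arg(\xi_1/\xi_2)$.

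At $\xi=0$ these soft terms have the form given by dilaton and modulus mediation \cite{BIM}, with real $F$-terms and equal modular weights for the first two families. The extra column is the supergravity term $F^X\partial_XY_d$, which was omitted in Ref.~\cite{KKM}. It arises from a coupling $X_aQ_aD_3H_1$ ($a=1,2$) if $\langle X_a\rangle=0$ and $F^{X_a}\propto\xi_a$. We treat $\xi$ as a free parameter.

Running from $\Lambda$ to $\mt$ generates neither a CKM phase nor $\tb$, at any loop order. In a mass-independent supersymmetric scheme the beta functions of $Y_f$ and $\mu$ do not contain the soft terms. By dimensional analysis and $R$-symmetry, those of $M_a$ and $b$ are at most linear in $T_f$ and do not contain $T_f^\dagger$. A term linear in $\xi$ carries third-family number and cannot appear in them. Hence $Y_f$, $\mu$, $M_a$ and $b$ stay real, and both phases come from the finite thresholds.

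\section{CP violation}

Let $\cY_u\sin\beta$ and $\cY_d\cos\beta$ be the Yukawa matrices of the standard model (SM) below $\mt$. The gluino and higgsino loops give \cite{thr}
\begin{align}
\cY_d=Y_d&+\frac{2\alpha_s}{3\pi}M_3\,I_{M_3}\circ(\mu\tan\beta\,Y_d-T_d)\nonumber\\
&+\frac{\mu}{16\pi^2}\,Y_u\big[I_\mu\circ(\tan\beta\,T_u-\mu Y_u)\big]^\dagger Y_d+\dots\label{match}
\end{align}
The formula for $\cY_u$ follows from $u\leftrightarrow d$ and $\tan\beta\to\cot\beta$. The loop function is
\begin{equation}
I_M(x,y)=\int_0^\infty\frac{s\,ds}{(s+x)(s+y)(s+M^2)} .
\end{equation}
The symbol $F\circ T_d$ means that, in the basis where the squark masses are diagonal, the entry $(i,j)$ is multiplied by $F(m^2_{Q_i},m^2_{D_j})$, and similarly for the up sector.

We keep the terms of order $\alpha_s$ and take the squarks degenerate at $\mt$. The diagonal blocks receive real factors, which we absorb in their definition. Then $\cY_u=Y_u$ and
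\begin{equation}
\cY_d=\begin{pmatrix}\hat y_d&-\kappa\,\xi\\0&y_b\end{pmatrix},\qquad
\kappa=\frac{2\alpha_s}{3\pi}\,\mt M_3\,I_{M_3}(\mt^2,\mt^2).\label{Yeff}
\end{equation}
For $M_3=\mt$ we have $\kappa=\alpha_s/3\pi$, so the effect does not decouple.

\emph{The form (\ref{Yeff}) reproduces any non-zero quark masses and any CKM matrix.} Denote the required singular values of $\cY_{u,d}$ by $\lambda_q$. In the basis where $\cY_u$ is diagonal we need
\begin{equation}
\cY_d\cY_d^\dagger=K\equiv V^*\diag(\lambda_d^2,\lambda_s^2,\lambda_b^2)\,V^T .
\end{equation}
With $h_f=\hat y_f\hat y_f^\dagger$, the solution is
\begin{equation}
y_b=\sqrt{K_{33}},\qquad \xi_a=-\frac{K_{a3}}{\kappa\,y_b},\qquad
(h_d)_{ab}=K_{ab}-\frac{K_{a3}K_{3b}}{K_{33}} .\label{solve}
\end{equation}
The matrix $h_d$ is a Schur complement of $K$, so it is positive definite. Opposite rephasings of $Q_1$ and $U_1$ make $(h_d)_{12}$ real without changing $\cY_u$. Then $\hat y_d=h_d^{1/2}$ is real, as required. For hierarchical masses
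\begin{equation}
\xi\simeq-\frac{\lambda_b}{\kappa}\,(V_{ub}^*,\,V_{cb}^*)^T ,
\end{equation}
so $\arg(\xi_1/\xi_2)$ is the CKM phase. A loop can produce a phase of order one because $V_{ub}$ and $V_{cb}$ both vanish at tree level.

Equation (\ref{solve}) gives a smooth inverse to the map from our ten flavor parameters to the ten masses and mixings. Small corrections to (\ref{Yeff}) can therefore be absorbed by readjusting the parameters. These include the bino loop, higher loops, and the off-diagonal soft terms induced by running, whose relative effect on $V$ is proportional to $y_b^2$.

The quantity that will control the EDMs is
\begin{equation}
\cJ=\im\big(\xi^\dagger h_uh_d\,\xi\big).\label{J}
\end{equation}
We insert (\ref{solve}) and $h_u=\diag(\lambda_u^2,\lambda_c^2)$. The last term of $h_d$ is proportional to $\xi\xi^\dagger$ and drops out of the imaginary part, leaving
\begin{equation}
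\cJ=\frac{\lambda_u^2-\lambda_c^2}{\kappa^2K_{33}}\,\im(K_{12}K_{23}K_{31}).
\end{equation}
In terms of the Jarlskog invariant $J$ \cite{Jarlskog},
\[
|\im(K_{12}K_{23}K_{31})|=|J|\,(\lambda_b^2-\lambda_s^2)(\lambda_b^2-\lambda_d^2)(\lambda_s^2-\lambda_d^2).
\]
Hence
\begin{equation}
|\cJ|\simeq\frac{|J|\,\lambda_c^2\lambda_s^2\lambda_b^2}{\kappa^2}.\label{Jval}
\end{equation}

As an example we take $M_3=\mt=10$ TeV. At this scale the SM Yukawa couplings of $c$, $s$ and $b$ are about $2.8\times10^{-3}$, $2.4\times10^{-4}$ and $1.2\times10^{-2}$. Also $|V_{cb}|\simeq0.044$, $J\simeq3.4\times10^{-5}$ and $\alpha_s\simeq0.072$ \cite{AM}. Then $\kappa\simeq7.6\times10^{-3}$ and
\begin{equation}
|\xi|\simeq\frac{0.069}{\cos\beta},\qquad
|\cJ|\simeq\frac{3.8\times10^{-17}}{\sin^2\beta\cos^4\beta}.\label{num}
\end{equation}
For $\tan\beta=5$ this gives $|\xi|\simeq0.35$ and $|\cJ|\simeq2.7\times10^{-14}$. For $\tan\beta=10$ it gives $0.69$ and $3.9\times10^{-13}$.

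The theory below $\mt$ is the SM with the measured CKM matrix. Thus $\varepsilon$, $\varepsilon'/\varepsilon$ and the $B$ asymmetries take their SM values, up to corrections that fall as $1/\mt^2$. The direct effects of the entries $(T_d)_{13}$ and $(T_d)_{23}$ were examined in Ref.~\cite{CHNS} and probe squark masses of order 1 TeV. Since $\mt$ is a free parameter, these effects can be made as small as needed.

The size of $\xi$ also matters for the vacuum. The stability conditions of Ref.~\cite{CD} read $\mt^2|\xi|^2\le y_b^2(2\mt^2+m^2)$, where $m^2$ is either $m_{H_1}^2+\mu^2$ or a slepton doublet mass squared. As $|\xi|/y_b\simeq5.8$, they hold if the sleptons and the heavy Higgs bosons, of mass $m_A$, lie above about $6\mt$. For lighter masses the vacuum is metastable. Its lifetime then requires only $|\xi|\lesssim1.3$, according to the analysis of a single off-diagonal trilinear term in Ref.~\cite{Park}. Both examples satisfy this bound.

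\section{Electric dipole moments and the strong CP phase}

We first give the argument valid to all orders and then compute the leading term.

Let $G=[U(2)\times U(1)]^3$ rotate the first two families and rephase the third, separately for $Q$, $U$ and $D$. The Lagrangian is invariant if $\hat y_u,\hat y_d,y_t,y_b$ and $\xi$ are treated as spurions, with $Y_f\to R_QY_fR_f^\dagger$ and $T_f\to R_QT_fR_f^\dagger$. CP conjugates the spurions and leaves all other parameters fixed.

We use the standard property of matching in a mass-independent scheme: at each loop order, the Wilson coefficients below $\mt$ are covariant power series in the couplings and their conjugates. No inverse Yukawa coupling appears, because the heavy masses do not vanish with the spurions. This statement includes the running above $\mt$ and down to the weak scale. The anomalies of $G$ are carried by the quarks, which are present on both sides of the threshold, so the threshold correction $\delta\theta$ to the gluonic term is invariant under $G$.

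The central fact is the following. \emph{Every $G$-invariant, CP-odd power series in the spurions is $\cJ$ times a $G$-invariant, CP-even power series.}

It suffices to prove this for homogeneous polynomials. We use the first fundamental theorems of invariant theory \cite{Weyl}. Invariance under $U(2)_U\times U(2)_D$ implies that $\hat y_{u,d}$ enter only through $h_{u,d}$. The center of $U(2)_Q$ then implies that $\xi$ enters through $\xi\xi^\dagger$. The rephasings of $U_3$ and $Q_3$ leave only $|y_t|^2$ and $|y_b|^2$. Now write
\[
h_u=\tfrac12(u_0+\vec u\cdot\vec\sigma),\qquad
h_d=\tfrac12(d_0+\vec d\cdot\vec\sigma),\qquad
\xi\xi^\dagger=\tfrac12(x_0+\vec x\cdot\vec\sigma).
\]
The remaining $SU(2)_Q$ rotates the three vectors. Its invariants are generated by the scalar products and the triple product, whose square is a polynomial in the scalar products. CP reverses the second component of each vector. It therefore reverses the triple product and fixes all the other generators. Since $\vec x\cdot(\vec u\times\vec d)=4\cJ$, the statement follows.

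To apply it to $\tb=\delta\theta+\arg\det(\cY_u\cY_d)$, we must check that the phase of the determinant does not introduce inverse Yukawa couplings. Let $\Delta$ be any power series that transforms like $\det Y_d=y_b\det\hat y_d$. Invariance under $SU(2)_D$ implies that $\hat y_d$ enters through $h_d$, $\det\hat y_d$ and $\det\hat y_d^*$. The charge under the center of $U(2)_D$ requires a factor $\det\hat y_d$ in every term. Neutrality under the rephasing of $U_3$ leaves only $|y_t|^2$, and the charge under the rephasing of $Q_3$ then requires a factor $y_b$. Thus $\Delta/\det Y_d$ is an invariant power series. The same holds in the up sector, where the rephasing of $U_3$ supplies the factor $y_t$.

In particular, $\det\cY_f/\det Y_f$ is an invariant power series equal to one at tree level. The imaginary part of its logarithm is a CP-odd invariant power series at each loop order, and so is $\delta\theta$. Therefore, \emph{to all orders,}
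\begin{equation}
\tb=c\,\cJ,\label{main}
\end{equation}
\emph{where $c$ is a power series in the couplings.}

If all gauge, Yukawa and trilinear couplings are multiplied by $s$ at fixed masses, the $L$-loop correction to a fermion mass phase scales as $s^{2L}$. We count $\delta\theta$ by the same power of $s$. Since $\cJ$ scales as $s^6$, \emph{$\tb$ vanishes at one and two loops.} The suppression by $\lambda_c^2\lambda_s^2$ is the same as in the Jarlskog determinant of the SM, which no symmetry can forbid. By (\ref{num}), the experimental limit is met if $|c|\lesssim4000$ at $\tan\beta=5$, or $|c|\lesssim250$ at $\tan\beta=10$.

The lepton EDMs and the coefficient of the CP-odd three-gluon operator are invariant under $G$, so they too are proportional to $\cJ$. The quark dipole moments need one more step, because they refer to mass eigenstates. Let $C_f$ be the coefficient matrix of the dipole operator. It transforms like $\cY_f$, and we normalize it so that $d_k/(em_k)=\im(C_f)_{kk}/\lambda_k$ in the mass basis. For $n=0,1,2$ we have
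\begin{equation}
\sum_k\lambda_k^{2n}\frac{d_k}{em_k}
=\im\tr\big[C_f\cY_f^{-1}(\cY_f\cY_f^\dagger)^n\big]=\frac{c_n\,\cJ}{\mt^2},
\end{equation}
where the $c_n$ are power series. For $n=1,2$ the inverse matrix cancels. For $n=0$ we apply the divisibility just proved to $\Delta=\tr(C_f\operatorname{adj}\cY_f)$. Solving the three equations gives, \emph{to all orders,}
\begin{equation}
\frac{d_k}{e}=\frac{m_k}{\mt^2}\,\frac{b_k\,\cJ}{(\lambda_k^2-\lambda_i^2)(\lambda_k^2-\lambda_j^2)},\qquad
b_k=c_2-(\lambda_i^2+\lambda_j^2)c_1+\lambda_i^2\lambda_j^2c_0 .\label{edm}
\end{equation}
Here $i$ and $j$ are the other two quarks of the same charge. The chromoelectric moments have the same form.

For the $d$ and $s$ quarks, the role of the usual SUSY phase is thus played by $|J|\lambda_c^2/\kappa^2\simeq5\times10^{-6}$. For $\mt=10$ TeV and $\tan\beta=5$,
\begin{equation}
(|d_u|,\,|d_d|,\,|d_s|)\simeq\big(10^{-33}|b_u|,\ 2\times10^{-30}|b_d|,\ 4\times10^{-29}|b_s|\big)\,e\,{\rm cm}.
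\end{equation}
The $b_k$ are loop suppressed, but even $|b_k|=1$ would be far below present sensitivity. To these results one should add the SM long-distance effects of the CKM phase, which are negligible \cite{EG}.

We now compute the leading logarithm of $c$. We take $m^2_{Q,U,D}=\mt^2$, $a_f=c_f=A$ and $\mu=\mt$ at $\Lambda$, and define $\ell=\ln(\Lambda/\mt)/16\pi^2$. The three-loop term contains no couplings besides those in $\cJ$, so we may drop the gauge couplings, $y_t$ and $y_b$. Running alone gives no phase, by section 2. The leading logarithm is therefore the one-loop threshold, evaluated with soft terms evolved to order $\ell^2$.

Define $X_f[F]=\tr[(F\circ T_f)Y_f^\dagger]$. Wave function corrections are Hermitian, and heavy Higgs loops contain only the real $Y_f$, so neither contributes at this order. There remain the higgsino term of (\ref{match}) and the correction to $b$. At second order in the Higgs fields, the squark loops contribute to the potential the terms
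\[
\Delta V=-\frac{3}{16\pi^2}\sum_{ij}B(m^2_{Q_i},m^2_{U_j})\,\big|(H_2T_u-\mu H_1^*Y_u)_{ij}\big|^2+(\text{down sector}),
\]
where $B(x,y)=-\int_0^1dz\,\ln\big[(zx+(1-z)y)/\mt^2\big]$. Hence $\delta b=-3\mu(X_u[B]+X_d[B])/16\pi^2$. The phase of $\langle H_1H_2\rangle$ is $-\im\delta b/b$, with $b=m_A^2\sin\beta\cos\beta$, and it enters $\tb$ three times. Altogether,
\begin{equation}
\tb=\frac{\mu}{16\pi^2}\im\left\{\frac{9\,(X_u[B]+X_d[B])}{m_A^2\sin\beta\cos\beta}
-\tan\beta\,X_u[I_\mu]-\cot\beta\,X_d[I_\mu]\right\}.\label{one}
\end{equation}

Let a dot denote $16\pi^2$ times the derivative with respect to the logarithm of the scale. Omitting flavor-singlet terms, the required equations are \cite{MV}
\begin{align*}
\dot Y_d&=(3Y_dY_d^\dagger+Y_uY_u^\dagger)Y_d,\\
\dot T_d&=(5Y_dY_d^\dagger+Y_uY_u^\dagger)T_d+(4T_dY_d^\dagger+2T_uY_u^\dagger)Y_d,\\
\dot m_Q^2&=\{Y_uY_u^\dagger,m_Q^2\}+2Y_u(m_U^2+m_{H_2}^2)Y_u^\dagger+2T_uT_u^\dagger+(\text{down sector}),\\
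\dot m_D^2&=2\{Y_d^\dagger Y_d,m_D^2\}+4Y_d^\dagger(m_Q^2+m_{H_1}^2)Y_d+4T_d^\dagger T_d,
\end{align*}
together with their up-type counterparts. We express the solution through the Yukawa couplings at $\mt$ and keep only the terms that can build $\cJ$. Let $\hat T_f$ be the light block of $T_f$, let $t$ be the off-diagonal column of $T_d$, and put $\rho=2(2\mt^2+m_{H_2}^2+A^2)$. Then
\begin{gather}
\hat T_u=A(1-2\ell h_d)\hat y_u,\qquad \hat T_d=A(1-2\ell h_u)\hat y_d,\qquad t=\mt(1-\ell h_u)\xi,\nonumber\\
\delta m_Q^2=-2\ell\mt^2\xi\xi^\dagger-\ell\rho\,h_u,\qquad
(\delta m_D^2)_{3a}=-4\ell A\mt\,\big[\xi^\dagger(1-\ell h_u)\hat y_d\big]_a.\label{run}
\end{gather}
The last entry follows by integrating $-4t^\dagger\hat T_d=-4A\mt\,\xi^\dagger(1-4\ell'h_u)\hat y_d(\Lambda)$ over $0<\ell'<\ell$ and using $\hat y_d(\Lambda)=(1+\ell h_u)\hat y_d$.

We expand $F$ about degenerate masses and denote its derivatives by $F_1$, $F_2$, $F_{12}$, and so on. The contributions to $X_d$ that contain $h_u$, $h_d$ and $\xi\xi^\dagger$ are as follows.
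\begin{itemize}
\item The term $F_1\tr(\delta m_Q^2T_dY_d^\dagger)$ gives $4\ell^2A\mt^2F_1\,\xi^\dagger h_uh_d\xi$.
\item The term $F_2\tr(T_d\,\delta m_D^2Y_d^\dagger)$ gives $-4\ell A\mt^2F_2\,\xi^\dagger(1-\ell h_u)h_d(1-\ell h_u)\xi$, which is real.
\item The term $F_{12}\tr(\delta m_Q^2T_d\,\delta m_D^2Y_d^\dagger)$ gives $4\ell^2A\mt^2\rho F_{12}\,\xi^\dagger h_dh_u\xi$.
\end{itemize}
The $F_{11}$ term and the second-order parts of the light blocks of $\delta m^2_{Q,D}$ give traces of products of two Hermitian matrices, which are real. The $F_{22}$ term contains no $h_u$ at this order. In $X_u$ only the $F_1$ term has an imaginary part, because $T_u$ has no column proportional to $\xi$. It equals $4\ell^2A\mt^2F_1\,\xi^\dagger h_dh_u\xi$. Therefore
\begin{equation}
\im X_u[F]=-4\ell^2A\mt^2F_1\,\cJ,\qquad
\im X_d[F]=4\ell^2A\mt^2(F_1-\rho F_{12})\,\cJ .
\end{equation}
For $F=I_\mu$ we have $F_1=-1/(6\mt^4)$ and $F_{12}=1/(12\mt^6)$. For $F=B$ we have $F_1=-1/(2\mt^2)$ and $F_{12}=1/(6\mt^4)$. Inserting these in (\ref{one}) gives
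\begin{equation}
\tb=-\frac{\ell^2}{16\pi^2}\,\frac{A}{\mt}
\left[\frac{6\rho}{m_A^2\sin\beta\cos\beta}+\frac23\tan\beta
-\frac13\Big(2+\frac{\rho}{\mt^2}\Big)\cot\beta\right]\cJ .\label{three}
\end{equation}
This is not identically zero, so neither the factor $\cJ$ in (\ref{main}) nor the loop order can be improved.

Take $\Lambda=10^{16}$ GeV, $A=\mt=10$ TeV and $\tan\beta=5$, with $m_{H_2}^2=m_A^2\cos^2\beta-\mu^2$ from electroweak breaking. Then $\ell\simeq0.175$. For $m_A=\mt$ we find $c\simeq-0.025$ and $|\tb|\simeq7\times10^{-16}$. For $m_A=6\mt$ we find $|\tb|\simeq5\times10^{-17}$. At such a high $\Lambda$ the further logarithms are not small, and we have not resummed them, so these two numbers are only estimates. All such corrections obey (\ref{main}). They would have to exceed (\ref{three}) by five orders of magnitude to reach the experimental limit.

\section{Conclusions}

We have shown that a single phase in non-degenerate $A$-terms can account for all the observed CP violation of quarks, with real Yukawa couplings and only the MSSM fields. The model of Ref.~\cite{KKM} aimed at $\varepsilon$ alone and gave $d_n\sim10^{-25}\,e$\,cm. The texture (\ref{Y}), (\ref{T}) gives the full CKM matrix. It also makes $\tb$ and the short-distance EDMs proportional to the small invariant $\cJ$ at every order of perturbation theory, with no relation imposed among the flavor-blind parameters. An EDM found near the present limits would exclude it.

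The quark mass hierarchy is an input, and so is the assumption that CP and $G$ are broken only by the five spurions. We have proved that this assumption controls all radiative corrections within the MSSM. We have not constructed a hidden sector or a string vacuum that generates $\xi$ while respecting it. Such a construction would turn the soft breaking of CP considered here into a spontaneous one.

\end{document}
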